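\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\pt{p_{\rm t}} \def\kt{k_{\rm t}} \def\yct{y_{\rm cut}}
\def\vf{\varphi} \def\la{\langle} \def\ra{\rangle}
\def\dd{{\rm d}} \def\eps{\varepsilon} \def\EE{e$^+$e$^-$\ }
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large AN ANALYTIC STUDY ON THE TRANSITION POINT\\[3mm]
OF THE DYNAMICAL FLUCTUATIONS INSIDE\\[3mm]
QUARK AND ANTIQUARK JETS}

\vskip1cm
{\large ABSTRACT}
\vskip0.5cm
\begin{minipage}{13cm}
The saturation exponents $\gamma_\vf$ and $\gamma_{\pt}$ of the factorial
moments inside jets are studied analytically. Their crossing at a certain
$\yct$ has so far been known from fits only, and has been read as the isotropy
of a fractal. It is shown that, in the absence of singular anticorrelations, a
fractal exponent $\gamma_\vf<2$ cannot increase with $\yct$, whereas the fitted
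one does. For a smooth azimuthal correlation which turns from a dip into a
peak, the transition point is proved to exist and to be unique at fine
resolution. It converges as $M^{-2}$ to the zero of a sum of azimuthal
harmonics, which is the same for quark and antiquark jets and does not depend on
$\gamma_{\pt}$. The conditions for this are verified in a class of Gaussian
jets with momentum conservation and gluon recoil, whose exponents are obtained
exactly. These jets have a transition point but are neither fractal nor circular.

\vskip0.6cm
Keywords: Quark jet, Antiquark jet, Dynamical fluctuations, Transition point

\vskip0.3cm
PACS: 13.85.Hd, 13.87.Fh
\end{minipage}
\end{center}
\newpage

\section*{1 Introduction}

The conversion of partons into hadrons lies outside the reach of perturbative
QCD, and much of what is known about it has been inferred from correlations in
the final state. The factorial moments of the multiplicity in small
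cells~\cite{BP} are one such source. In one dimension they saturate, and the
rates of saturation $\gamma_y,\gamma_{\pt},\gamma_\vf$ are commonly used to
measure the anisotropy of an underlying fractal~\cite{Ochs,WL}.

In simulated 2-jet events of \EE collisions, Liu, Chen and Fu~\cite{LCF} found a
transition point in $\yct$ at which $\gamma_\vf$ rises through $\gamma_{\pt}$,
and called the jets at this point circular. Zhang, Chen and Liu~\cite{ZCL} found
it inside single quark and antiquark jets, at $\kt=\sqrt{s\,\yct}=6.25\pm0.17$
and $6.46\pm0.58$ GeV. Chen, Yu and Liu~\cite{CYL} extended the analysis to
3-jet events and interpreted the sudden rise of $\gamma_\vf$ as a scale of jet
production. An increase of $\gamma_\vf$ with $\yct$ is also seen in the L3
data~\cite{L3}. All these results come from fits. To our knowledge the
transition point has not been derived, and its dependence on the fitting range
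has not been determined.

The aim of this paper is to derive it. We show that the rise of $\gamma_\vf$
cannot be that of a fractal exponent (Sec.~5.1). We then prove, under stated
conditions, the existence and uniqueness of the crossing and find its position
(Sec.~5.2), and we exhibit jets which fulfil these conditions (Secs.~5.3 and
5.4). No simulation is used.

Two earlier ideas enter. One is that ordinary correlations can imitate
intermittency~\cite{CS}; see Ref.~\cite{recent} for recent examples. The other
is that momentum conservation distorts the azimuthal moments~\cite{LZD}, which
is why the first few points are left out of the fits. It will be seen that
leaving them out does not remove the effect.

\section*{2 Selection of the jets}

We use the Durham algorithm~\cite{Durham}, with the usual convention that the
clustering stops when two jets remain. The order of the mergings does not depend
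on $\yct$. Each event therefore has two well defined jets, and it belongs to the
2-jet sample if none of its merging scales exceeds $\yct$. We write $t=\yct$. The
samples are \emph{nested}: for $t_1<t_2$ the sample at $t_2$ consists of the
sample at $t_1$ and of further events, which we call the slice $(t_1,t_2]$.

As in Ref.~\cite{ZCL}, a hadron jet is called a quark or an antiquark jet
according to the net quark number, $+1$ or $-1$, of the nearest parton jet.

\section*{3 Single-jet variables}

The variables $y,\pt,\vf$ refer to the direction of the jet momentum. The origin
of $\vf$ is chosen at random in each jet, as in Ref.~\cite{L3}. (In
Ref.~\cite{ZCL} it lies in the plane of the jet and the beam.) The $\vf$
distribution is then flat for every $t$. The other two variables are made flat
by the cumulative transformation~\cite{BG}.

One kind of jet suffices. The CP transformation leaves an unpolarized \EE state
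unchanged, and reverses all charges and momenta in the final state. It preserves
the merging scales and turns the quark jet into the antiquark jet. In the jet
frame it preserves $y$ and $\pt$ and reflects $\vf$, and a reflection does not
change the distribution of a randomly placed partition. Hence, when CP violation
is neglected, \emph{all factorial moments of quark and antiquark jets are equal
at every $\yct$}. The two values of $\kt$ in Ref.~\cite{ZCL} should thus be
regarded as estimates of one number.

We shall need the azimuthal harmonics and their moments,
\begin{equation}
c_k=\frac{\la\sum_{i\ne j}\cos k(\vf_i-\vf_j)\ra}{\la n\ra^2},\qquad
S_p=\sum_{k\ge1}k^pc_k ,
\end{equation}
where $n$ is the number of accepted particles in the jet. If the normalized pair
density $r(\Delta)=c_0+2\sum_{k\ge1}c_k\cos k\Delta$ is smooth, then
$2S_2=-r''(0)$ and $2S_4=r''''(0)$. Thus $S_2>0$ means a peak at zero relative
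azimuth, and $S_2<0$ a dip.

\section*{4 Dynamical fluctuations}

For a partition into $M$ cells with multiplicities $n_m$, the second normalized
factorial moment is
\begin{equation}
F_2(M)=\frac1M\sum_{m=1}^M\frac{\la n_m(n_m-1)\ra}{\la n_m\ra^2}.
\end{equation}
In a self-affine cascade the 3D moment grows as $M^{\phi_2}$, while the 1D
projections and the Hurst exponents obey~\cite{Ochs,WL}
\begin{equation}\label{sat}
F_2^{(a)}(M)=A_a-B_aM^{-\gamma_a},\qquad
H_{ab}=\frac{1+\gamma_b}{1+\gamma_a},\qquad a,b=y,\pt,\vf .
\end{equation}
In order not to presuppose this law we define
\begin{equation}
D_a(M)=F_2^{(a)}(2M)-F_2^{(a)}(M),\qquad
\gamma_a(M)=\log_2\frac{D_a(M)}{D_a(2M)},
\end{equation}
the latter whenever the ratio is positive. The \emph{local exponent}
$\gamma_a(M)$ is the result of fitting Eq.~(\ref{sat}) at $M$, $2M$ and $4M$. We
say that the sample has the \emph{fractal exponent} $\gamma_a^*$ if
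$D_a(M)=M^{-\gamma_a^*+o(1)}$ as $M\to\infty$. If Eq.~(\ref{sat}) holds
asymptotically with $B_a,\gamma_a>0$, then $\gamma_a^*=\gamma_a$.

For $M\ge2$, two particles with relative azimuth $|\Delta|\le\pi$ fall into the
same cell with probability $\max(1-M|\Delta|/2\pi,0)$. The Fourier series of this
triangle converges absolutely, so that for any sample
\begin{equation}\label{Fphi}
F_2^{(\vf)}(M)=c_0+2\sum_{k\ge1}c_k\frac{\sin^2(\pi k/M)}{(\pi k/M)^2}.
\end{equation}
Put $\theta_k=\pi k/4M$, $w_k=c_k\sin^4\theta_k/\theta_k^2$ and
$R_k=4\cos^4\theta_k$. The double-angle formula gives the exact relations
\begin{equation}\label{Dphi}
D_\vf(2M)=2\sum_{k\ge1}w_k,\qquad D_\vf(M)=2\sum_{k\ge1}R_kw_k .
\end{equation}

These relations already show how a sudden rise can come about. Momentum
conservation tends to make $c_1$ negative~\cite{BDO}. Suppose that $c_1<0$ and
$c_k\ge0$ for $k\ge2$. Let $X=\sum_{k\ge2}w_k$ and
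$\bar R=\sum_{k\ge2}R_kw_k/X$. We have $R_k\le R_1$ unless $4M$ divides $k$, in
which case $w_k=0$. Hence $\bar R\le R_1$, and for $X>|w_1|$
\begin{equation}\label{mob}
2^{\gamma_\vf(M)}=\bar R-(R_1-\bar R)\frac{|w_1|}{X-|w_1|}.
\end{equation}
A negative $c_1$ therefore pulls the exponent down at every $M$, and not only at
the first few. For example, keep only $c_1$ and $c_2$, with $z=c_2/|c_1|$, and
use the points $M=4,8,16$, which lie in the fitting range of Ref.~\cite{ZCL}. Then
\[
2^{\gamma_\vf}=3.701\,\frac{2.914\,z-1}{3.701\,z-1}.
\]
The exponent equals $0$, $0.73$ and $1$ at $z\simeq0.38$, $0.44$ and $0.50$, and
levels off at $1.54$.

\section*{5 Results and discussion}

\subsection*{5.1 A fractal exponent cannot rise with $\yct$}

{\bf Result 1.} \emph{Let the samples at $t_1<t_2$ have fractal exponents, with
$\gamma_\vf^*(t_1)<2$. Suppose that the slice $(t_1,t_2]$ satisfies}
\begin{equation}\label{pos}
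D_\vf^{\rm slice}(M)\ge-CM^{-2}
\end{equation}
\emph{for some constant $C$. Then $\gamma_\vf^*(t_2)\le\gamma_\vf^*(t_1)$.}

\medskip
To prove this, assign to a class of events of probability $P$ the weight
$W=P\la n\ra^2$. Since $\la n_m\ra=\la n\ra/M$, we have
$WF_2^{(\vf)}=PM\sum_m\la n_m(n_m-1)\ra$, which is additive over disjoint
classes. The samples being nested,
\[
W_2D_\vf(M;t_2)=W_1D_\vf(M;t_1)+W_{\rm slice}D_\vf^{\rm slice}(M)
\ge M^{-\gamma_\vf^*(t_1)+o(1)}-O(M^{-2}).
\]
The weights do not depend on $M$, and the last term is negligible. The result
follows.

Condition (\ref{pos}) is weak. By Eq.~(\ref{Dphi}) and
$\sin^4\theta\le\theta^4$, it holds whenever $\sum k^2|c_k|$, taken over the
\emph{negative} harmonics only, is finite. If particles are emitted independently
from a random density, each $c_k$ is an average of squared moduli of Fourier
coefficients with nonnegative weights. Then no harmonic is negative. This covers
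the cascade models behind Eq.~(\ref{sat}), and the condition survives the
addition of any smooth correlation of either sign. Only a singular
anticorrelation can violate it.

Consequently, \emph{on a stretch where the measured $\gamma_\vf$ is strictly
increasing and below 2, it can equal the fractal exponent for at most one value
of $\yct$}, provided the slices obey (\ref{pos}). The argument applies equally
to whole 2-jet events in the thrust frame.

\subsection*{5.2 The transition point}

We now determine what the crossing does measure. Let $t$ vary in a compact
interval, and assume the following.
\begin{itemize}
\item[(i)] The $c_k(t)$ are continuously differentiable, and
$\sum_kk^6\sup_t(|c_k|+|\partial_tc_k|)$ is finite.
\item[(ii)] $S_2(t)$ vanishes at exactly one point $t_0$. This point is interior,
and $S_2'(t_0)>0$, $S_4(t_0)>0$.
\item[(iii)] For large $M$, $\gamma_{\pt}(M;t)$ stays in a fixed compact subset of
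$(-\infty,2)$. It is continuously differentiable in $t$, with derivative
uniformly $o(M^2)$.
\end{itemize}
In (iii) one may also use the $\gamma_{\pt}$ fitted in a fixed range. The
condition $S_4(t_0)>0$ is automatic for the sign pattern used in
Eq.~(\ref{mob}), because $S_4-S_2=\sum_{k\ge2}k^2(k^2-1)c_k$.

\medskip\noindent
{\bf Result 2.} \emph{Under {\rm(i)--(iii)}, for every sufficiently large $M$
there is exactly one $t_M$ at which $\gamma_\vf(M)=\gamma_{\pt}(M)$. There
$\gamma_\vf$ crosses from below. With $G=2^{\gamma_{\pt}}$ taken at $t_M$,}
\begin{equation}\label{tM}
t_M-t_0=\frac{\pi^2}{24M^2}\,\frac{16-G}{4-G}\,
\frac{S_4(t_0)}{S_2'(t_0)}\,\bigl(1+o(1)\bigr).
\end{equation}

For the proof put $\eps=\pi^2/24M^2$. The expansion
$\sin^4\theta/\theta^2=\theta^2-\frac23\theta^4+O(\theta^6)$ holds uniformly on
the real line. By (i) and Eq.~(\ref{Dphi}),
\begin{align}
D_\vf(M)&=\frac{\pi^2}{2M^2}\bigl[S_2-4\eps S_4+O(\eps^2)\bigr],\nonumber\\
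D_\vf(2M)&=\frac{\pi^2}{8M^2}\bigl[S_2-\eps S_4+O(\eps^2)\bigr].\label{exp}
\end{align}
The remainders and their $t$ derivatives are $O(\eps^2)$ uniformly in $t$. Every
crossing is a zero of
\[
\Psi(t)=\frac{8M^2}{\pi^2}\bigl[D_\vf(M)-GD_\vf(2M)\bigr]
=(4-G)S_2-(16-G)\eps S_4+O(\eps^2),
\]
where now $G=2^{\gamma_{\pt}(M;t)}$. By (iii), $4-G$ is bounded below by a
positive constant. By (ii), $\Psi$ therefore has the sign of $t-t_0$ outside an
interval $|t-t_0|\le C\eps$. Inside this interval $S_2=O(\eps)$ and
$\partial_tG=o(1/\eps)$, so that $\Psi'=(4-G)S_2'+o(1)>0$. Thus $\Psi$ has
exactly one zero, and at this zero
\[
S_2=\frac{16-G}{4-G}\,\eps S_4+O(\eps^2),\qquad
S_2-\eps S_4=\frac{12\,\eps S_4}{4-G}+O(\eps^2).
\]
The first relation gives Eq.~(\ref{tM}). The second shows that $D_\vf(2M)>0$, and
hence $D_\vf(M)>0$. So $\gamma_\vf(M)$ is defined near the zero, and
$\gamma_\vf-\gamma_{\pt}$ has the sign of $\Psi$ there. This completes the proof.

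Equation (\ref{exp}) also gives the shape of the rise. If $M\to\infty$ with
$\tau=S_2/\eps S_4>4$ fixed, then
\begin{equation}\label{shape}
\gamma_\vf\to2+\log_2\frac{\tau-4}{\tau-1}.
\end{equation}
This curve contains no parameter. It climbs from 0 to 1 between $\tau=5$ and
$\tau=7$, and then saturates.

The limit $t_0$ is not peculiar to the three-point fit. Let Eq.~(\ref{sat}) be
fitted by least squares at $M=Lm$. Here $m$ runs over a fixed set of at least
three positive integers, and the ratios of the weights stay bounded as
$L\to\infty$. \emph{If the fit gives $B_\vf\ne0$ and an exponent $g$ in a fixed
compact subset of $(0,2)$, then {\rm(i)} and {\rm(ii)} imply $t-t_0=O(L^{-2})$.}

Indeed, the normal equations make the residual orthogonal to $1$, $m^{-g}$ and
$m^{-g}\ln m$ in the weighted scalar product. Let $v$ be the component of
$m^{-g}\ln m$ orthogonal to $1$ and $m^{-g}$. Then $(F_2^{(\vf)},v)=0$, which by
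Eq.~(\ref{Fphi}) reads $S_2\,(m^{-2},v)=O(L^{-2})$. Up to a positive factor,
$(m^{-2},v)$ is the determinant of the scalar products between the triples
$\{1,m^{-g},m^{-2}\}$ and $\{1,m^{-g},m^{-g}\ln m\}$. By Rolle's theorem, a
nontrivial combination of either triple has at most two positive zeros. All
terms in the Cauchy--Binet expansion of the determinant are therefore nonzero
and of one sign. By compactness $|(m^{-2},v)|$ is bounded below for normalized
weights. Hence $S_2=O(L^{-2})$, and the claim follows from (ii).

The limiting transition point is thus given by
\begin{equation}\label{S2}
\sum_{k\ge1}k^2c_k(\yct)=0 .
\end{equation}
This equation makes no reference to $\pt$. It marks the $\yct$ at which the
azimuthal correlation turns from a dip into a peak.

\subsection*{5.3 The exponent in transverse momentum}

A regular pair density would give the exponent 2, so it remains to be seen how
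$\gamma_{\pt}<2$ can arise without a fractal. Consider two particles whose
transverse momenta are isotropic, jointly Gaussian vectors, with equal widths
and correlation coefficient $\rho$. No acceptance cut is applied. Put
$u=\pt^2/\la\pt^2\ra$, so that $\xi=e^{-u}$ is the cumulative variable. The joint
density of $\xi$ and $\xi'$ is~\cite{Kibble}
\begin{equation}\label{K}
K(u,u')=\frac{e^{-|\rho|\nu(u+u')}}{1-\rho^2}\,I_0\bigl(2\nu\sqrt{uu'}\bigr)
=\sum_{j\ge0}\rho^{2j}L_j(u)L_j(u').
\end{equation}
Here $\nu=|\rho|/(1-\rho^2)$, and the Laguerre polynomials $L_j$ are orthonormal
with respect to $\dd\xi$. Let $f_\rho(M)$ be $M$ times the probability that the
two particles lie in the same $\pt$ cell. If $P_M$ denotes averaging over the
cells, then $f_\rho(M)=\sum_j\rho^{2j}\|P_ML_j\|^2$. In particular
\begin{equation}\label{d}
d_\rho(M)\equiv f_\rho(2M)-f_\rho(M)=\sum_{j\ge1}\rho^{2j}\delta_j(M),
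\qquad 0\le\delta_j(M)\le1 .
\end{equation}

\noindent{\bf Result 3.} \emph{Let $\alpha=2|\rho|/(1+|\rho|)$. As $M\to\infty$,
uniformly for $|\rho|$ in compact subsets of $(0,1)$,}
\begin{equation}\label{tail}
f_\rho(\infty)-f_\rho(M)\sim
\frac{V\,M^{-(1-|\rho|)/(1+|\rho|)}}{\sqrt{4\pi|\rho|(1-\rho^2)\ln M}},
\end{equation}
\emph{where}
$V=\frac12\sum_{m\ge0}\int_m^{m+1}\!\int_m^{m+1}
(x^{-\alpha/2}-x'^{-\alpha/2})^2\,\dd x\,\dd x'$ \emph{is finite and positive.}

\medskip
For the proof put $\ell=\ln M$ and $\xi=x/M$, so that $u=\ell-\ln x$. Since
$f_\rho(\infty)=\int K(u,u)\,\dd\xi$, the left side of Eq.~(\ref{tail}) equals
\begin{equation}\label{sum}
\frac1{2M}\sum_{m=0}^{M-1}\int_m^{m+1}\!\!\int_m^{m+1}
\bigl[K(u,u)+K(u',u')-2K(u,u')\bigr]\dd x\,\dd x' .
\end{equation}
We use $I_0(w)\sim e^w/\sqrt{2\pi w}$ and the identity
\[
-|\rho|\nu(u+u')+2\nu\sqrt{uu'}
=\tfrac12\alpha(u+u')-\nu\bigl(\sqrt u-\sqrt{u'}\bigr)^2 .
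\]
For fixed $x,x'$ they give
$K\sim M^\alpha(xx')^{-\alpha/2}/\sqrt{4\pi|\rho|(1-\rho^2)\ell}$. This yields
Eq.~(\ref{tail}) if the limit may be taken under the sum and the integrals. We
justify this by dominated convergence, starting from the bound
\begin{equation}\label{bound}
K\le C\,e^{\alpha(u+u')/2}\bigl[1+\min(u,u')\bigr]^{-1/2},
\end{equation}
which follows from $I_0(w)\le Ce^w(1+w)^{-1/2}$.

In the cell $m=0$ we have $u,u'\ge\ell$. The bracket in Eq.~(\ref{sum}) is then
bounded by $CM^\alpha\ell^{-1/2}(x^{-\alpha}+x'^{-\alpha})$, which is integrable
because $\alpha<1$.

In a cell $m\ge1$ we have $|u-u'|\le\min(1/m,\ln2)$, and the bracket is the
integral of $\partial_u\partial_{u'}K$ over a square of side $|u-u'|$. Write the
Bessel factor as $J(z)=I_0(2\sqrt z)$ with $z=\nu^2uu'$. Then $J'+zJ''=J$ and
$0\le J'\le J\min(1,z^{-1/2})$. Hence $\partial_u\partial_{u'}J=\nu^2J$, and for
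$|u-u'|\le\ln2$ both $\partial_uJ=\nu^2u'J'$ and $\partial_{u'}J$ are at most
$CJ$. It follows that $|\partial_u\partial_{u'}K|\le CK$ in the cell. There
$\ell-\ln(m+1)\le u\le\ell$, and
$\ell\le[1+\ell-\ln(m+1)][1+\ln(m+1)]$. By Eq.~(\ref{bound}) the bracket is
bounded by
\[
CM^\alpha\ell^{-1/2}\,m^{-2}\sqrt{1+\ln(m+1)},
\]
which is summable over $m$. All constants are uniform in the stated range of
$\rho$, and the result follows.

The power in Eq.~(\ref{tail}) comes from the last few cells at large $\pt$. It
reflects the joint tail of correlated Gaussian variables, familiar in
extreme-value statistics~\cite{LT}. No singularity at small momentum differences
is involved.

\subsection*{5.4 A solvable jet}

Let a jet contain an even number $N\ge4$ of hadrons, with transverse momenta
\begin{equation}
{\bf p}_i={\bf b}_i+\frac2N\,\sigma_i\,\boldsymbol\kappa .
\end{equation}
The ${\bf b}_i$ describe hadronization. They are isotropic, jointly Gaussian
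vectors with equal widths and zero sum, and with correlation coefficients
$-1<\rho^0_{ij}\le0$ for $i\ne j$. One example is global momentum conservation,
$\rho^0_{ij}=-1/(N-1)$. Another is a closed chain of string breaks of the Lund
type~\cite{Lund}, ${\bf b}_i={\bf q}_i-{\bf q}_{i-1}$ with independent
${\bf q}_i$, for which $\rho^0_{ij}=-1/2$ between neighbours and $0$ otherwise.

The independent isotropic Gaussian vector $\boldsymbol\kappa$ is the momentum of
an unresolved gluon. It is shared by half of the hadrons ($\sigma_i=1$), and the
other half take the recoil ($\sigma_i=-1$). Thus $\sum{\bf p}_i=0$, as the jet
frame requires. The ${\bf p}_i$ have correlation coefficients
\begin{equation}
\rho_{ij}=(1-\beta)\rho^0_{ij}+\beta\sigma_i\sigma_j,\qquad
\frac{\beta}{1-\beta}=\frac{4\la\kappa^2\ra}{N^2\la b^2\ra}.
\end{equation}
A larger $\yct$ admits harder gluons, so in this model $\beta$ plays the part of
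$t$. Put $\rho_*=\max_{i\ne j}|\rho_{ij}|$. Since $\sum_{j\ne i}\rho_{ij}=-1$, we
have $1/(N-1)\le\rho_*<1$ for $\beta<1$.

\medskip\noindent
{\bf Result 4.} \emph{For every such jet, $S_2$ has exactly one zero $\beta_0$ in
$[0,1)$, and {\rm(i)--(iii)} hold on each interval $[0,\beta_1]$ with
$\beta_0<\beta_1<1$. The limiting exponents are those of Table~I.}

\begin{center}
Table I\quad Limits for $M\to\infty$ of the local exponents at fixed $\beta$

\medskip
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}\hline
jet & $\gamma_{\pt}$ & $\gamma_\vf$ & $H_{\pt\vf}$\\ \hline
$\beta\ne\beta_0$ & $(1-\rho_*)/(1+\rho_*)$ & 2 & $3(1+\rho_*)/2$\\
$\beta=\beta_0$ & $(1-\rho_*)/(1+\rho_*)$ & 4 & $5(1+\rho_*)/2$\\
string chain, $\beta=0$ & $1/3$ & 2 & $9/4$\\ \hline
\end{tabular}
\end{center}

We first check (i). Integration of the Gaussian pair density over the two moduli
gives the classical phase-difference distribution~\cite{Middleton}, so that
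\begin{gather}
r(\Delta)=\frac1{N^2}\sum_{i\ne j}(1-\rho_{ij}^2)\,\Phi(\rho_{ij}\cos\Delta),\\
\Phi(x)=\int_0^\infty\!\frac{\dd\eta}{(\cosh\eta-x)^2}
=\frac1{1-x^2}+\frac{x\arccos(-x)}{(1-x^2)^{3/2}}.\nonumber
\end{gather}
This is analytic in $\beta$ and $\Delta$ for $\beta<1$, which implies (i).

For (ii), differentiation at $\Delta=0$ gives
\[
2N^2S_2=\sum_{i\ne j}h(\rho_{ij}),\qquad
2N^2(S_4-S_2)=3\sum_{i\ne j}\rho_{ij}^2(1-\rho_{ij}^2)\Phi''(\rho_{ij})>0,
\]
with $h(\rho)=\rho(1-\rho^2)\Phi'(\rho)$. The function $h$ is convex on $(-1,1)$.
For $\rho\le0$ this is seen from
\[
h''(\rho)=12\int_0^\infty
\frac{(1-\rho^2)\cosh\eta-\rho\sinh^2\eta}{(\cosh\eta-\rho)^5}\,\dd\eta .
\]
For $\rho>0$ write $\Phi=\sum a_jx^j$, where $a_0=1$, $a_1=\pi/2$ and
$a_j=j\,a_{j-2}/(j-1)$. Then $h=\frac\pi2\rho+4\rho^2+\cdots$, and the coefficient
$ja_j-(j-2)a_{j-2}$ of $\rho^j$ is at least 2 for all $j\ge2$. This proves
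convexity, and also that $h\to\infty$ as $\rho\to1$.

Each $\rho_{ij}$ is linear in $\beta$, so $S_2$ is convex in $\beta$. On $(-1,0)$
we have $0<\Phi'<\pi/2$, so $h$ is negative and bounded there. Hence $S_2<0$ at
$\beta=0$. For $\beta\to1$ the pairs with $\sigma_i=\sigma_j$ make
$S_2\to\infty$. A convex function with these properties has exactly one zero,
and its slope there is positive. Together with $S_4>S_2$ this proves (ii). The
values of $\gamma_\vf$ in Table~I follow from Eq.~(\ref{exp}).

Finally we check (iii). We have $D_{\pt}=N^{-2}\sum_{i\ne j}d_{\rho_{ij}}$, and by
Eq.~(\ref{d}) $d_\rho$ is nonnegative and increases with $|\rho|$. By Result~3,
pairs with $|\rho_{ij}|<1/(2N-2)$ are uniformly negligible compared with a pair
attaining $\rho_*$. For the remaining pairs, uniformly,
$d_\rho(M)/d_\rho(2M)\to2^{(1-|\rho|)/(1+|\rho|)}$. The ratio of the sums is a
weighted mean of these ratios, so $-o(1)\le\gamma_{\pt}(M)\le1+o(1)$. At fixed
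$\beta$ the pairs attaining $\rho_*$ dominate, which gives the value in Table~I.
Moreover $D_{\pt}\ge{\rm const}/M$ by Result~3, and $\partial_\beta D_{\pt}$ is
bounded by Eq.~(\ref{d}). Hence $\partial_\beta\gamma_{\pt}=O(M)$, and the proof
is complete.

For large $N$ the transition point can be given in closed form. Put
$\beta=x/\sqrt N$ and use $\sum_{j\ne i}\rho_{ij}=-1$ with the series for $h$.
Then $2NS_2\to4x^2-\pi/2$ for global conservation, and
$2NS_2\to4x^2+2h(-\frac12)$ for the chain, where
$h(-\frac12)=1-2\pi/3\sqrt3$. Therefore, respectively,
\begin{equation}
\beta_0\sim\sqrt{\frac{\pi}{8N}},\qquad
\beta_0\sim\sqrt{\frac1N\Bigl(\frac{\pi}{3\sqrt3}-\frac12\Bigr)} .
\end{equation}

These jets contain no fractal. By Mehler's formula the pair kernel in the
transverse plane has eigenvalues $\rho^j$ with multiplicity $j+1$. For any
partition of the $(\pt,\vf)$ plane into equally probable cells, therefore,
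$F_2\le\sum_j(j+1)\rho_*^j=(1-\rho_*)^{-2}$. Nevertheless, at every large $M$ the
local exponents give $H_{\pt\vf}=1$ at one value of $\beta$ near $\beta_0$. At
each fixed $\beta$ the limit of $H_{\pt\vf}$ exceeds $3/2$.

\subsection*{5.5 Relation to the measured exponents}

The published numbers allow a separate check of whether the fitted exponents are
those of a cascade. Let each cell split into
$\lambda=\lambda_y\lambda_{\pt}\lambda_\vf$ parts, with independent weights of
mean 1 and second moment $\lambda^{\phi_2}$. Under one step the moment projected
on direction $a$ changes as
$F\to\lambda_a\lambda^{\phi_2-1}F+1-\lambda_a/\lambda$. This gives
Eq.~(\ref{sat}) with $\lambda_a^{1+\gamma_a}=\lambda^{1-\phi_2}$
(cf.~Refs.~\cite{Ochs,WL}), and hence
\begin{equation}
\sum_a\frac1{1+\gamma_a}=\frac1{1-\phi_2}.
\end{equation}
For the full L3 sample the three exponents are $0.992$, $0.986$ and
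$0.993$~\cite{L3}. They would require $\phi_2=0.337\pm0.012$, their total errors
being added linearly. The value measured in the same work is $0.194\pm0.004$.
The two are incompatible.

Result~2 can be tested with existing generators. It predicts that at fine
resolution the crossing moves to smaller $\yct$ when the fitting range for $\vf$
is scaled up. By Eq.~(\ref{exp}) its limit can be located without a fit, with an
error $O(M^{-4})$, as the zero of
\begin{equation}
16F_2^{(\vf)}(4M)-17F_2^{(\vf)}(2M)+F_2^{(\vf)}(M).
\end{equation}

The limits of these results should be noted. Equations
(\ref{Fphi})--(\ref{mob}) are exact at finite $M$, but Results 1--4 are
asymptotic. Conditions (i)--(iii) have been proved for the jets of Sec.~5.4, and
not for JETSET or for real jets, where decays can add narrow structures. The
solvable jet has no acceptance cuts and does not fix the relation between
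$\beta$ and $\yct$. We have therefore not derived the value $\kt\simeq6.3$ GeV,
nor have we treated $\gamma_y$.

\section*{6 Conclusion}

The transition point of the dynamical fluctuations inside quark and antiquark
jets has been studied analytically. The two kinds of jets have the same moments.
Because the 2-jet samples are nested, a fractal exponent $\gamma_\vf^*<2$ cannot
rise with $\yct$ unless the added events have singular anticorrelations.

A rise does occur when a smooth azimuthal correlation changes from a dip into a
peak. Under conditions (i)--(iii) the crossing with $\gamma_{\pt}$ exists, is
unique and has the observed direction. The rise has the shape (\ref{shape}), and
the crossing converges as $M^{-2}$ to the solution of $\sum k^2c_k=0$. These
conditions hold for Gaussian jets with momentum conservation and gluon recoil,
for which $\gamma_{\pt}=(1-\rho_*)/(1+\rho_*)$ and $H_{\pt\vf}>3/2$. A transition
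point is thus no evidence that jets are circular fractals. In these jets it is
the scale at which the clustering due to gluon emission overcomes the repulsion
due to momentum conservation.

\end{document}
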